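\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\One}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpar}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\ipar}[1]{\smallskip\noindent\textit{#1.}}

\title{A Simple No-Regret Algorithm for Non-Truthful Auctions\\ with Budget and ROI Constraints}
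\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An autobidder takes part in $T$ auctions under a budget and a return-on-investment (ROI) constraint. Her value and the highest competing bid come from an unknown joint distribution. Aggarwal, Fikioris and Zhao proved that, with full information feedback, she can meet both constraints exactly and have $\tilde O(\sqrt T)$ regret against the best mixture of Lipschitz bidding functions. Their proof combines a primal/dual framework, a tree of Hedge instances with time-varying ranges, and a reduction to interval regret.

We give a short, self-contained proof that uses no online learning subroutine. Half of the past data produces a list of empirically best bidding functions, one for each trade-off between value and payment. A linear program on the other half mixes them. The result covers the same auctions and objectives as the original theorem. It also improves the dependence on the ROI margin $\beta$ from $1/\beta^2$ to $1/\beta$, and the algorithm runs in polynomial time for every joint distribution.
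\end{abstract}

\section{Introduction}

An advertiser who uses autobidding states an objective and a few constraints, and an algorithm chooses her bids. Two common constraints are a budget, which caps her total payment, and an ROI constraint, which requires the value she wins to cover that payment. In a non-truthful auction a good bid depends on the competition, which has to be learned and may be correlated with her value.

Aggarwal, Fikioris and Zhao~\cite{AFZ25} study this problem with i.i.d.\ rounds, and compare the bidder with the best mixture of $L$-Lipschitz maps from values to bids. Their main theorem gives $\tilde O(\sqrt T)$ regret with no violation of either constraint. Their algorithm has several layers. The framework of~\cite{CCK24} generates Lagrange multipliers that change adaptively and have no known bound. The bidding algorithm must therefore have low regret on every interval, for rewards of unknown range. This is obtained from a meta-algorithm over $T$ trees, whose internal nodes each run a variant of Hedge. A last reduction removes the ROI violation.

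In this paper we show that almost all of these layers can be dropped. With full information the data does not depend on the bids, so in every round the bidder simply has an i.i.d.\ sample to learn from.

\bpar{Our results and techniques}
Let $\rho$ be the budget per round, and suppose that some $L$-Lipschitz function wins $\beta>0$ more value than it pays, in expectation.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
There is a full information algorithm that never violates the budget or the ROI constraint and, for every $\delta\in(0,1)$, has regret
\[
\frac{1}{\beta\rho}\,O\Big(\sqrt{LT}\log T+\sqrt{T\log(1/\delta)}\Big)
\]
with probability at least $1-\delta$. It applies to value and quasi-linear utility maximizers, and to all auctions that satisfy Assumption~\ref{asmp}, such as mixtures of first and second price.
\end{theorem}

Theorem~4.1 of~\cite{AFZ25} is the same statement with $\beta^2$ in place of $\beta$ and with a lower bound on $\beta$ as an extra hypothesis. Since $\beta\le1$, our theorem implies it. The only outside results we use are the Azuma--Hoeffding inequality, McDiarmid's inequality, and the minimax theorem for matrix games.

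\bpar{Main Technical Challenges}
The obvious algorithm solves the benchmark problem on the empirical distribution. Two obstacles stand in the way of analyzing it.

\ipar{Learning without Uniform Convergence}
Empirical averages are not uniformly accurate over Lipschitz functions. Let the value $v$ be uniform on $[0,1]$, let the competing bid be $v/2$, and let $A$ be the set of sampled values. The $1$-Lipschitz function $\max\{0,v-\operatorname{dist}(v,A)\}/2$ wins every sampled auction, yet wins a new one with probability $0$. In Section~\ref{sec:erm} we show that maximizing an empirical Lagrangian works anyway. The reason is that a small upward shift can gain a lot but lose only a little. A function whose reward is sensitive to such shifts is therefore far from optimal, and its suboptimality pays for its estimation error.

\ipar{From the Lagrangian to the Constraints}
That argument controls a weighted difference of value and payment, while the constraints involve the two separately. We therefore learn one function for each of $2T$ weights. By the minimax theorem, mixtures of these few functions nearly match any mixture of Lipschitz functions in value and payment at once. Because the list is short, fresh data estimates both quantities accurately, and a linear program finds a good mixture (Section~\ref{sec:exact}). No multiplier is ever updated or has to be bounded.

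\subsection{Related work}

The closest paper is~\cite{AFZ25}, which contains the only earlier proof of the theorem that we know of. We take from it the model, the device of safe bids, and the rule of switching to a slack-earning strategy when the ROI constraint is at risk. We use none of its results. Our argument relies on i.i.d.\ rounds throughout, so it does not recover that paper's intermediate guarantee for adversarial rewards (its Theorem~3.1). We do not address its bandit results or its sharper bound for independent values and competing bids.

\textbf{Online bidding with constraints}: Feng, Padmanabhan and Wang~\cite{FPW23} treat truthful auctions, and already obtain exact ROI satisfaction by accumulating slack. Castiglioni, Celli and Kroer~\cite{CCK24} treat first-price auctions with finitely many values and bids. Deng et al.~\cite{DLTZ25} compete with all randomized strategies when the competing bid is independent of the value, with regret and ROI violation bounded in expectation. They also use that a single parameter indexes the optimal strategies. Hu et al.~\cite{HWY26} study unknown values in a linear model.

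\textbf{Online bidding without constraints}: Han et al.~\cite{HZF20}, building on the algorithmic chaining of~\cite{CGGG17}, obtain $\tilde O(\sqrt T)$ regret against Lipschitz functions in adversarial first-price auctions, also in polynomial time. The insight that one-sided Lipschitz rewards can be chained through upper approximations is theirs. Theorem~\ref{thm:erm} is a statistical counterpart, in which the chain appears only in the analysis. Its proof uses classical chaining~\cite{Dud67}, the piecewise linear nets of~\cite{KT59}, and a negative offset term in the style of~\cite{LRS15}.

\textbf{Statistical learning with constraints}: Cotter et al.~\cite{CGJ19}, following~\cite{WGOS17}, compute best responses to a grid of multipliers on one sample and enforce the constraints on a second. Such grids also appear in~\cite{ABD18}, and linear programs that reweight finitely many candidates appear in~\cite{CJS19}. Our algorithm follows this pattern. The optimality bound of~\cite{CGJ19} includes the uniform convergence error of the whole class, which does not vanish in our setting. Re-solving an estimated program in each round is familiar from bandits with knapsacks~\cite{AD14}.

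\section{Preliminaries}\label{sec:prelim}

There are $T\ge2$ rounds. The pairs $(v_t,d_t)\in[0,1]^2$ of value and highest competing bid are i.i.d.\ with unknown distribution $\calD$. The bidder sees $v_t$, bids $b_t\in[0,1]$, and then sees $d_t$. For a known payment function $p:[0,1]^2\to[0,1]$, her value and payment in round $t$ are
\[
y_t=v_t\One{b_t\ge d_t},\qquad c_t=p(b_t,d_t)\One{b_t\ge d_t}.
\]
Her utility is $u_t=y_t-\nu c_t$ for a fixed $\nu\in[0,1]$, where $\nu=0$ is value maximization. Her \emph{slack} is $s_t=y_t-c_t$. The budget constraint is $\sum_t c_t\le\rho T$, where $\rho\in(0,1]$, and the ROI constraint is $\sum_t s_t\ge0$. As in~\cite{AFZ25}, the ROI target is normalized to $1$.

\bpar{Benchmark}
For a bidding function $f:[0,1]\to[0,1]$ and $(v,d)\sim\calD$, let
\[
V(f)=\E\big[v\One{f(v)\ge d}\big],\qquad C(f)=\E\big[p(f(v),d)\One{f(v)\ge d}\big],
\]
and let $U=V-\nu C$ and $S=V-C$. All four extend linearly to mixtures, and $S\le U\le1$. Let $\calF$ be the class of $L$-Lipschitz bidding functions, where $L\ge1$. The regret is $T\cdot\opt-\sum_t u_t$, where
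\[
\opt=\sup\{U(F): F\in\Delta(\calF),\ C(F)\le\rho,\ S(F)\ge0\}.
\]
As in~\cite{AFZ25}, we assume that for some $\beta>0$, unknown to the bidder,
\begin{equation}\label{eq:beta}
\text{there is } f_\beta\in\calF \text{ with } S(f_\beta)\ge\beta .
\end{equation}
We take $L$ to be an integer. Replacing $L$ by $\lceil L\rceil\le 2L$ preserves \eqref{eq:beta} and can only raise $\opt$.

\bpar{Safe bids}
For $\theta\in(0,1]$, define the Lagrangian reward
\[
r_\theta(b;v,d)=\One{b\ge d}\big(\theta v-(1-\theta)p(b,d)\big).
\]
The expected reward of $f$ is $W_\theta(f)=\theta V(f)-(1-\theta)C(f)$. Given $v$ and $\theta$, call a bid $b$ \emph{risky} if $r_\theta(b;v,d)<0$ for some $d$. The following is Assumption~3.1 of~\cite{AFZ25}, with the weights of value and payment scaled to sum to $1$. All functions are taken to be measurable.

\begin{assumption}\label{asmp}
(i) $p(0,0)=0$. (ii) For each $d$, the map $p(\cdot,d)$ is non-decreasing and $1$-Lipschitz. (iii) For each $v$ and $\theta$ there is a \emph{safe bid} $b^\circ(v,\theta)$ that is not risky and satisfies $r_\theta(b^\circ;v,d)\ge r_\theta(b;v,d)$ for all risky $b$ and all $d$.
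\end{assumption}

By (i), bidding $0$ never costs anything. For example, if $p$ is a convex combination of $b$ and $d$, then $b$ is risky exactly when $(1-\theta)b>\theta v$, and the largest non-risky bid is safe.

\bpar{Standard tools}
We use two inequalities from~\cite{McD89}, each valid for all $z>0$.
\begin{itemize}
\item \emph{Azuma--Hoeffding.} If $X_1,\dots,X_n$ are martingale differences, each confined given the past to an interval of length $c$, then $\Pr[\sum_i X_i>c\sqrt{nz/2}]\le e^{-z}$.
\item \emph{McDiarmid.} If $Z$ is a function of $n$ independent variables and changing any one of them changes $Z$ by at most $c$, then $\Pr[Z>\E Z+c\sqrt{nz/2}]\le e^{-z}$.
\end{itemize}
We also use the minimax theorem: if in a finite matrix every mixture of columns has a row with payoff at least $x$, then some mixture of rows has payoff at least $x$ against every column.

\section{Lagrangian maximization from samples}\label{sec:erm}

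In this section we fix $\theta$ and learn a near-maximizer of $W_\theta$ from $n$ independent samples. For a function $X$ of $(v,d)$, write $PX$ for its mean under $\calD$ and $P_nX$ for its sample average.

For a bidding function $f$, let $f^\theta(v)$ equal $b^\circ(v,\theta)$ if $f(v)$ is risky, and $f(v)$ otherwise. Let $R_\theta(f)$ be the function $(v,d)\mapsto r_\theta(f^\theta(v);v,d)$, so that $PR_\theta(f)=W_\theta(f^\theta)$.

We search over finite classes. Let $\calG_0$ contain only the constant function $1$. For $k\ge1$, call the points $i/(L2^k)$ of $[0,1]$ \emph{knots}. Let $\calG_k$ be the set of continuous bidding functions whose values at the knots are multiples of $2^{-k}$ and that are linear between consecutive knots, with slope $-L$, $0$ or $L$. The learner is
\begin{equation}\label{eq:erm}
\hat g_\theta\in\operatorname*{arg\,max}_{g\in\calG_K}P_nR_\theta(g),
\qquad\text{where $K\ge0$ is the least integer with } 4^K\ge n/L,
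\end{equation}
and it outputs $\pi_\theta=(\hat g_\theta)^\theta$. Ties are broken by a fixed order.

\begin{theorem}\label{thm:erm}
For all $n\ge1$, $\theta\in(0,1]$ and $z>0$, with probability at least $1-e^{-z}$,
\[
W_\theta(\pi_\theta)\ \ge\ \sup_{f\in\calF}W_\theta(f)-(70K+3)\sqrt{L/n}-\sqrt{8z/n}.
\]
\end{theorem}

The proof uses two elementary facts. Raising the bids a little costs little, and every Lipschitz function can be rounded up into $\calG_k$.

\begin{lemma}\label{lem:safe}
For all bidding functions $f,g$ and all $(v,d)$:
\begin{enumerate}[label=(\alph*)]
\item $\max\{0,r_\theta(f(v);v,d)\}\le R_\theta(f)(v,d)\le1$.
\item If $f\le g\le f+\eps$, then $R_\theta(g)(v,d)\ge R_\theta(f)(v,d)-\eps$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:net}
We have $\calG_0\subseteq\calG_1\subseteq\dots\subseteq\calF$ and $\log|\calG_k|\le2L2^k$. For each $k\ge0$ there is a map $\up_k:\calF\to\calG_k$ with $f\le\up_k f\le f+3\cdot2^{-k}$ for all $f\in\calF$.
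\end{lemma}

To see why the theorem holds, round $g\in\calG_K$ up one level at a time until it becomes the constant $1$. At level $k$, the change in reward plus $6\cdot2^{-k}$ is non-negative and bounded, so its variance is at most a constant times its mean. That mean exceeds the suboptimality of $g$ by at most $O(2^{-k})$. For nearly optimal $g$, a variance of order $2^{-k}$ thus meets a class of log-size $O(L2^k)$, and each level contributes an error of $O(\sqrt{L/n})$. The complete proofs are in Appendix~\ref{app:erm}.

\section{Exact satisfaction of the budget and ROI constraints}\label{sec:exact}

We now state the main theorem. Algorithm~\ref{alg} is given neither $\beta$ nor $\delta$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asmp} and condition~\eqref{eq:beta}, Algorithm~\ref{alg} satisfies the budget and ROI constraints with probability $1$. For every $\delta\in(0,1)$, with probability at least $1-\delta$,
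\[
T\cdot\opt-\sum_{t=1}^T u_t\ \le\ \frac1{\beta\rho}\,O\Big(\sqrt{LT}\log T+\sqrt{T\log(1/\delta)}\Big),
\]
where the hidden constant is absolute.
\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Learn a menu, then mix it}\label{alg}
\KwIn{$T$, $L$, $\rho$, $\nu$, and the payment function with its safe bids}
Let $\Theta=\{j/(2T): j=1,\dots,2T\}$\;
\For{$t=1,\dots,T$}{
Let $n=\lfloor(t-1)/2\rfloor$\;
From rounds $1,\dots,n$, learn $\pi_\theta$ by \eqref{eq:erm} for each $\theta\in\Theta$, and let $\calM_t=\{\pi_\theta:\theta\in\Theta\}\cup\{0\}$\;
From rounds $n+1,\dots,2n$, compute the empirical versions $\hat V,\hat C,\hat U,\hat S$ of $V,C,U,S$ on $\calM_t$\;
Let $q_t\in\Delta(\calM_t)$ maximize $\hat U(q)$ subject to $\hat C(q)\le\rho$ and $\hat S(q)\ge0$\;
\uIf{$\sum_{\tau<t}c_\tau>\rho T-1$}{bid $0$ \tcp*{stopped round}}
\uElseIf{$\sum_{\tau<t}s_\tau<1$}{bid $\pi_{1/2}(v_t)$ \tcp*{repair round}}
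\Else{draw $\pi\sim q_t$ and bid $\pi(v_t)$ \tcp*{regular round}}
}
\end{algorithm}

Averages over an empty sample are $0$. The linear program is always feasible, because the menu $\calM_t$ contains the zero function.

For the analysis, fix $\delta$ and a sufficiently large absolute constant $c_0\ge2$, and set
\[
z=\log\frac{15T^2}{\delta},\qquad \eps_t=c_0\,\frac{\sqrt L\log T+\sqrt z}{\sqrt t}.
\]
Call round $t$ \emph{accurate} if its menu and estimates satisfy
\begin{align}
W_\theta(\pi_\theta)&\ge W_\theta(f)-\eps_t &&\text{for all }\theta\in\Theta,\ f\in\calF,\label{eq:A}\\
|\hat V(\pi)-V(\pi)|\le\eps_t,\quad |\hat C(\pi)-C(\pi)|&\le\eps_t &&\text{for all }\pi\in\calM_t.\label{eq:B}
\end{align}
With high probability all rounds are accurate, by Theorem~\ref{thm:erm} and a union bound over the menu. The next lemma describes what the algorithm achieves in such a round.

\begin{lemma}\label{lem:round}
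If round $t$ is accurate, then
\[
U(q_t)\ge\opt-\frac{14\eps_t}{\beta\rho},\qquad C(q_t)\le\rho+\eps_t,\qquad S(q_t)\ge-2\eps_t,\qquad S(\pi_{1/2})\ge\beta-2\eps_t .
\]
\end{lemma}

The theorem then follows by counting. Let $\Gamma=\sum_t\eps_t$. The errors use up $O(\Gamma)$ slack in total, and each repair round earns about $\beta$, so there are $O(\Gamma/\beta)$ repair rounds. Hence the algorithm overspends by $O(\Gamma/\beta)$ and stops $O(\Gamma/(\beta\rho))$ rounds early. The complete proofs are in Appendix~\ref{app:exact}.

\section{Polynomial running time}\label{sec:poly}

The algorithm of~\cite{AFZ25} takes exponential time, and the polynomial time variant given there needs $v_t$ and $d_t$ to be independent. Algorithm~\ref{alg} needs no modification. We charge unit cost for arithmetic, for evaluating $p$ and $b^\circ$, and for testing whether a bid is risky. For mixtures of first and second price, the last three are explicit formulas.

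\begin{proposition}
Algorithm~\ref{alg} can be implemented in time polynomial in $T$.
\end{proposition}

\begin{proof}
Problem~\eqref{eq:erm} is trivial if $K=0$. Otherwise, a member of $\calG_K$ is a left-to-right path in the grid of knots and heights, which has $O(L4^K)=O(n)$ vertices. The objective is a sum over the edges of the path, since each sampled value can be assigned to one interval between knots. So \eqref{eq:erm} is a longest path problem in an acyclic graph. The linear program has at most $2T+1$ non-negative variables and three other constraints, so its vertices can be enumerated.
\end{proof}

\appendix

\section{Deferred proofs of Section~\ref{sec:erm}}\label{app:erm}

Throughout this appendix $R=R_\theta$.

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Part (a) is immediate from Assumption~\ref{asmp}(iii). For (b), there are three cases.
\begin{itemize}
\item If $f(v)$ is risky, so is $g(v)$, which wins whenever $f(v)$ does and pays at least as much. Both are replaced by the same safe bid.
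\item If $f(v)$ is not risky and loses, then $R(f)=0\le R(g)$.
\item If $f(v)$ is not risky and wins, then $g(v)$ wins and pays at most $\eps$ more. By (a), $R(g)\ge r_\theta(g(v);v,d)\ge R(f)-\eps$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
The inclusions and the case $k=0$ are clear. For $k\ge1$, a member of $\calG_k$ is determined by its value at $0$ and its $L2^k$ slopes, so $|\calG_k|\le(2^k+1)3^{L2^k}\le 6^{L2^k}\le e^{2L2^k}$.

Let $\alpha=2^{-k}$. At each knot $x$, give $\up_kf$ the value $\min\{1,\alpha\lceil f(x)/\alpha\rceil+\alpha\}$, and interpolate linearly. Between consecutive knots $f$ varies by at most $\alpha$. Hence consecutive knot values differ by $0$ or $\pm\alpha$, and $\up_kf\in\calG_k$. For the same reason, the values at the two knots around any point $v$ lie in $[f(v),f(v)+3\alpha]$, and therefore so does $\up_kf(v)$.
\end{proof}

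\begin{proof}[Proof of Theorem~\ref{thm:erm}]
Let $g^*$ maximize $PR(g)$ over $\calG_K$, and define
\[
\gap(g)=PR(g^*)-PR(g),\qquad
Z=\max_{g\in\calG_K}\Big\{(P_n-P)\big(R(g)-R(g^*)\big)-\tfrac12\gap(g)\Big\}.
\]
Since $P_nR(\hat g_\theta)\ge P_nR(g^*)$, taking $g=\hat g_\theta$ shows that $\gap(\hat g_\theta)\le2Z$. We now bound $\E Z$.

\ipar{One level}
For $1\le k\le K$ and $h\in\calG_k$, let $\eta_k=2^{k-K-3}$ and
\[
X_{k,h}=R(\up_{k-1}h)-R(h)+6\cdot2^{-k},\qquad
Y_k=\max_{h\in\calG_k}\big\{(P-P_n)X_{k,h}-2\eta_kPX_{k,h}\big\}.
\]
By Lemmas~\ref{lem:safe} and~\ref{lem:net}, $0\le X_{k,h}\le4$. For any $X$ with values in $[0,4]$ and any $\eta>0$, the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $Pe^{-\eta X}\le\exp(-\eta PX+2\eta^2PX)$. By independence of the samples,
\[
\E\exp\Big(\eta n\big[(P-P_n)X-2\eta PX\big]\Big)\le1 .
\]
Summing over $h$ gives $\E e^{\eta_knY_k}\le|\calG_k|$, so by Jensen's inequality
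\begin{equation}\label{eq:level}
\E Y_k\le\frac{\log|\calG_k|}{\eta_kn}\le\frac{16L2^K}{n}.
\end{equation}

\ipar{The chain}
Given $g\in\calG_K$, set $g_K=g$ and $g_{k-1}=\up_{k-1}g_k$ for $k=K,\dots,1$. Then $g_0=1$ and $g\le g_k\le g+6\cdot2^{-k}$. Lemma~\ref{lem:safe}(b) gives $PR(g_k)\ge PR(g)-6\cdot2^{-k}$. Also $PR(g_{k-1})\le PR(g^*)$, because $g_{k-1}\in\calG_K$. Therefore
\[
PX_{k,g_k}\le\gap(g)+12\cdot2^{-k}.
\]
The sum $\sum_kX_{k,g_k}$ telescopes to $R(1)-R(g)$ plus a constant, and $\sum_k2\eta_k\le\frac12$. Hence
\begin{align*}
(P_n-P)\big(R(g)-R(1)\big)=\sum_{k=1}^K(P-P_n)X_{k,g_k}
&\le\sum_{k=1}^K\Big(Y_k+2\eta_k\big(\gap(g)+12\cdot2^{-k}\big)\Big)\\
&\le\sum_{k=1}^KY_k+\tfrac12\gap(g)+3K2^{-K}.
\end{align*}
This holds for every $g$, so $Z\le\sum_kY_k+3K2^{-K}+(P_n-P)(R(1)-R(g^*))$. The last term has mean $0$. By the choice of $K$ we have $2^{-K}\le\sqrt{L/n}$, and $2^K\le2\sqrt{n/L}$ if $K\ge1$. So \eqref{eq:level} gives $\E Z\le35K\sqrt{L/n}$.

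\ipar{Conclusion}
Changing one sample changes $Z$ by at most $2/n$. By McDiarmid's inequality, with probability at least $1-e^{-z}$,
\[
PR(g^*)-W_\theta(\pi_\theta)=\gap(\hat g_\theta)\le2Z\le70K\sqrt{L/n}+\sqrt{8z/n}.
\]
Finally, for every $f\in\calF$, the two lemmas give
\[
PR(g^*)\ge PR(\up_Kf)\ge PR(f)-3\cdot2^{-K}\ge W_\theta(f)-3\sqrt{L/n}.\qedhere
\]
\end{proof}

\section{Deferred proofs of Section~\ref{sec:exact}}\label{app:exact}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Write $\eps=\eps_t$, and note that $\eps\ge1/T$. By \eqref{eq:B}, on $\Delta(\calM_t)$ the estimates $\hat V,\hat C$ have error at most $\eps$, and $\hat U,\hat S$ have error at most $2\eps$. This gives the bounds on $C(q_t)$ and $S(q_t)$. Since $S=2W_{1/2}$, the bound on $S(\pi_{1/2})$ is \eqref{eq:A} for $f=f_\beta$.

It remains to bound $U(q_t)$. Let $a=6\eps/(\beta\rho)$. If $a\ge1$, then $U(q_t)\ge S(q_t)\ge-2\eps\ge\opt-a-2\eps$, which suffices. Otherwise, take any $F^*$ that is feasible in the definition of $\opt$. Let $F\in\Delta(\calF)$ be the mixture that uses $F^*$ with probability $1-a$, uses $f_\beta$ with probability $a\rho$, and bids $0$ otherwise. Since $C(f_\beta)\le1-\beta$ and $U(f_\beta)\ge S(f_\beta)\ge\beta$,
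\begin{equation}\label{eq:slater}
C(F)\le\rho-6\eps,\qquad S(F)\ge6\eps,\qquad U(F)\ge U(F^*)-a .
\end{equation}

Consider the matrix with a row for each $\pi\in\calM_t$ and two columns, $V(\pi)-V(F)$ and $C(F)-C(\pi)$. Against the column mixture $(\theta,1-\theta)$, the payoff of row $\pi$ is $2$-Lipschitz in $\theta$, and for $\theta\in\Theta$ it equals $W_\theta(\pi)-W_\theta(F)$. Every $\theta\in[0,1]$ is within $1/(2T)$ of some $\theta'\in\Theta$. By \eqref{eq:A}, row $\pi_{\theta'}$ then has payoff at least $-\eps-1/T\ge-2\eps$. The minimax theorem gives $q\in\Delta(\calM_t)$ with $V(q)\ge V(F)-2\eps$ and $C(q)\le C(F)+2\eps$. Thus
\[
\hat V(q)\ge V(F)-3\eps,\qquad\hat C(q)\le C(F)+3\eps .
\]
By \eqref{eq:slater}, $q$ is feasible for the linear program. Consequently
\[
U(q_t)\ge\hat U(q_t)-2\eps\ge\hat U(q)-2\eps\ge U(F)-8\eps\ge U(F^*)-\frac{14\eps}{\beta\rho}.
\]
Taking the supremum over $F^*$ completes the proof.
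\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Constraints.} A payment is at most $1$ and is made only when at least $1$ unit of budget remains. We have $s_t\ge0$ in stopped rounds, and also in repair rounds, where $s_t=2R_{1/2}(\hat g_{1/2})(v_t,d_t)\ge0$ by Lemma~\ref{lem:safe}(a). A regular round starts with total slack at least $1$ and loses at most $1$. So both constraints hold at all times.

\ipar{The good event}
Rounds $1$ and $2$ are always accurate, since $\eps_t\ge1$ there and $W_\theta(\pi_\theta)\ge0$. For $t\ge3$ we have $n\ge t/4$ and $K=O(\log T)$. If $c_0$ is large enough, Theorem~\ref{thm:erm} shows that \eqref{eq:A} fails for a given $\theta$ with probability at most $e^{-z}$. The menu is independent of rounds $n+1,\dots,2n$, so by Azuma--Hoeffding each of the at most $4(2T+1)$ one-sided bounds in \eqref{eq:B} also fails with probability at most $e^{-z}$. Hence all rounds are accurate except with probability at most $12T^2e^{-z}$.

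Let $m_t$ be the mixture used in round $t$, namely $0$, $\pi_{1/2}$ or $q_t$. It is determined by the earlier rounds, so the conditional means of $u_t,s_t,c_t$ are $U(m_t),S(m_t),C(m_t)$. These variables lie in $[-1,1]$, and $\Gamma=\sum_t\eps_t\ge\sqrt{2Tz}\ge1$. By Azuma--Hoeffding, except with probability at most $3Te^{-z}$, for all $\tau\le T$,
\begin{equation}\label{eq:azuma}
\sum_{t\le\tau}u_t\ge\sum_{t\le\tau}U(m_t)-\Gamma,\qquad
\sum_{t\le\tau}s_t\ge\sum_{t\le\tau}S(m_t)-\Gamma,\qquad
\sum_{t\le\tau}c_t\le\sum_{t\le\tau}C(m_t)+\Gamma .
\end{equation}
The total failure probability is at most $15T^2e^{-z}=\delta$. From now on, assume that \eqref{eq:azuma} holds and that Lemma~\ref{lem:round} applies in every round.

\ipar{Repair rounds}
Suppose there are $N\ge1$ repair rounds, and the last one is $\tau$. Then
\[
1>\sum_{t<\tau}s_t\ge\sum_{t<\tau}S(m_t)-\Gamma\ge\beta(N-1)-3\Gamma .
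\]
So $N\le5\Gamma/\beta$, which is also true if $N=0$.

\ipar{Stopped rounds}
Suppose there are $N'\ge1$ stopped rounds. They are the last $N'$ rounds, so
\[
\rho T-1<\sum_{t\le T-N'}c_t\le\sum_{t\le T-N'}C(m_t)+\Gamma\le\rho(T-N')+N+2\Gamma .
\]
So $N'\le(1+N+2\Gamma)/\rho\le8\Gamma/(\beta\rho)$, which is also true if $N'=0$.

\ipar{Regret}
In repair and stopped rounds, $U(m_t)\ge S(m_t)\ge0\ge\opt-1$. Applying Lemma~\ref{lem:round} to the regular rounds,
\[
T\cdot\opt-\sum_{t=1}^Tu_t\le N+N'+\frac{14\Gamma}{\beta\rho}+\Gamma\le\frac{28\Gamma}{\beta\rho}.
\]
The theorem follows, since $\Gamma\le2c_0\sqrt T\big(\sqrt L\log T+\sqrt z\big)=O\big(\sqrt{LT}\log T+\sqrt{T\log(1/\delta)}\big)$.
\end{proof}

\end{document}
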